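# An explicit inverse for the GKM description of a fiber bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillemin, Sabatini and Zara describe the equivariant cohomology of a fiber bundle over a GKM manifold as a ring of compatible tuples of classes on the fixed fibers. We give a one-page proof by writing down the class with prescribed restrictions. The proof uses the Thom isomorphism, the Gysin sequence of a circle bundle, and one isotopy. It uses neither the localization theorem nor the Chang–Skjelbred lemma. The original statement rests on a tacit assumption about the fibers. We prove it under that assumption, determine exactly what holds without it, and show by an example that the assumption cannot simply be dropped.

## 1. The result

Throughout, $T$ is a compact torus, manifolds are smooth and closed, and cohomology has real coefficients. Let $R=H_T(\mathrm{pt})=\mathbb R[\mathfrak t]$, and let $Q$ be its field of fractions. A $T$-manifold $X$ is *equivariantly formal* if $H_T(X)$ is a free $R$-module. For a subtorus $K$, we write $u|_K$ for the image of $u\in H_T(X)$ in $H_K(X)$.

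A connected $T$-manifold $B$ is *GKM* if it is equivariantly formal, $B^T$ is finite, and for every codimension-one subtorus $K$ the components of $B^K$ are points or two-spheres. These spheres are called *edges*. The torus rotates an edge $e$ about two fixed points, its *endpoints*, with a weight $\alpha_e$ defined up to sign. Let $T_e$ be the subtorus with Lie algebra $\ker\alpha_e$.

Let $\pi\colon M\to B$ be a $T$-equivariant fiber bundle over a GKM manifold. For $p\in B^T$, let $i_p\colon F_p\to M$ be the inclusion of the fiber, and put
$$\rho=(i_p^*)_p\colon H_T(M)\longrightarrow\bigoplus_{p\in B^T}H_T(F_p).$$

Fix an invariant connection on the bundle. If $e$ has endpoints $p$ and $q$, parallel transport along a meridian of $e$ is a $T_e$-equivariant diffeomorphism $f_e\colon F_p\to F_q$. Call a tuple $c=(c_p)$ *compatible* if
$$c_p|_{T_e}=f_e^*\bigl(c_q|_{T_e}\bigr)\qquad\text{for every edge } e \text{ with endpoints } p,q. \tag{1}$$
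The compatible tuples form an $R$-algebra $\mathcal C$.

### The statement of Guillemin, Sabatini and Zara

The main theorem of [GSZ], Theorem 1.1, concerns equivariantly formal $M$. It says that $c$ lies in the image of $\rho$ if and only if, for every edge, $c_p$ and $c_q$ have the same image in the ring
$$H_T(F_p)/\langle\alpha_e\rangle=H_T(F_q)/\langle\alpha_e\rangle .$$
These two quotients are identified there on the ground that $F_p$ and $F_q$ are isomorphic $T_e$-spaces. This tacitly uses the following property.

> $(\star)$ For every edge $e$ and each endpoint $p$, the natural map $H_T(F_p)/\langle\alpha_e\rangle\to H_{T_e}(F_p)$ is an isomorphism.

The map is always injective, by (A) below. So the edge condition of [GSZ], whenever it is defined, is condition (1), and their assertion is that $\operatorname{im}\rho=\mathcal C$.

### What we prove

Orient $T_pB$, let $\varepsilon_p\in R$ be its equivariant Euler class, and let $i_{p*}\colon H_T(F_p)\to H_T(M)$ be the push-forward. Define
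$$\Phi(c)=\sum_{p\in B^T}\frac{i_{p*}c_p}{\varepsilon_p}\ \in\ Q\otimes_R H_T(M). \tag{2}$$
Reversing the orientation of $T_pB$ changes the sign of both $i_{p*}$ and $\varepsilon_p$. Each term is therefore independent of that choice.

**Theorem.** *Let $B$ be GKM and $M$ equivariantly formal. Then $\operatorname{im}\rho\subset\mathcal C$, and:*

* *(a) $\Phi(c)\in H_T(M)$ for all $c\in\mathcal C$;*
* *(b) $\varepsilon_p\bigl(c_p-i_p^*\Phi(c)\bigr)=0$ for all $c\in\mathcal C$ and $p\in B^T$;*
* *(c) $\Phi(\rho(u))=u$ for all $u\in H_T(M)$.*

**Corollary.** *Under the same hypotheses:*

1. *If $(\star)$ holds, then $\rho\colon H_T(M)\to\mathcal C$ is a ring isomorphism with inverse $\Phi$. Property $(\star)$ holds whenever the modules $H_T(F_p)$ are torsion-free, in particular when the $F_p$ are equivariantly formal.*
2. *With no assumption on the fibers, $\mathcal C=\operatorname{im}\rho\oplus\operatorname{Tors}\mathcal C$, where $\operatorname{Tors}$ denotes $R$-torsion. Hence $\rho$ induces a ring isomorphism*
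$$H_T(M)\cong\mathcal C/\operatorname{Tors}\mathcal C,$$
*and $\operatorname{im}\rho=\mathcal C$ if and only if $\mathcal C$ is torsion-free.*

Part 1 is the theorem of [GSZ], with the identification used in its statement made explicit. It covers their application to balanced bundles [GSZ, §5], where the fibers are assumed equivariantly formal. For $M=B$ it is the Goresky–Kottwitz–MacPherson theorem for manifolds.

If [GSZ, Theorem 1.1] is read with no condition at all on the fibers, it is false: Section 4 gives a counterexample. Part 2 is the correct statement in that generality, and it characterizes all cases in which the original conclusion holds. We do not need the standing assumptions of [GSZ] that $B$ is simply connected and the fiber is connected, nor any orientability.

### Earlier work and what is new

Chang and Skjelbred [CS] showed that the equivariant cohomology of an equivariantly formal space is determined by the orbits of dimension at most one. The graph description is due to Goresky, Kottwitz and MacPherson [GKM]. Allday, Franz and Puppe [AFP] showed that the Chang–Skjelbred sequence is exact precisely when the equivariant cohomology is reflexive. See [F] for a survey.

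The proof in [GSZ] follows the treatment of the Chang–Skjelbred lemma in [GS, Chapter 11]. It has three parts:

1. localization theorems with control of supports, for $T$ and for each codimension-one isotropy group;
2. a comparison of denominators in the free module $H_T(M)$;
3. a separate computation for bundles over $S^2$, using compactly supported cohomology and fiber integration.

The only other route I know applies the Chang–Skjelbred lemma to $M$ itself, which moves the localization argument into the citation.

The proof below keeps only the elementary second part. It replaces the first and third by one observation: *the fibers at the two ends of an edge $e$ are $T_e$-equivariantly isotopic in $M$, so compatible classes have the same push-forward modulo $\alpha_e$.* It also produces the extension of $c$ by a formula.

Two ideas are borrowed. Sums of the form (2) appear in Atiyah and Bott [AB], where they invert restriction over $Q$. Pairing terms along edges is how Guillemin and Zara [GZ, Theorem 2.2] prove that the scalar sum $\sum c_p/\varepsilon_p$ on a GKM graph is a polynomial; see also [GKZ, §3]. What is new, to my knowledge, is to carry out this cancellation inside $H_T(M)$, where it proves the image theorem itself. Part 2 of the corollary and the counterexample also appear to be new.

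## 2. Three standard facts

**(A) The Gysin sequence.** Let $K\subset T$ be a codimension-one subtorus with Lie algebra $\ker\alpha$, and let $X$ be a $T$-manifold. The circle bundle $ET\times_KX\to ET\times_TX$ has Euler class a nonzero multiple of $\alpha$. So there is an exact sequence
$$H_T^{k-2}(X)\xrightarrow{\ \alpha\ }H_T^k(X)\longrightarrow H_K^k(X)\longrightarrow H_T^{k-1}(X)\xrightarrow{\ \alpha\ }H_T^{k+1}(X).$$
Thus $u|_K=0$ if and only if $\alpha$ divides $u$. Also, $H_T(X)\to H_K(X)$ is onto if and only if multiplication by $\alpha$ is injective on $H_T(X)$.

**(B) Push-forward** (see [AB, §2]). The normal bundle of $F_p$ is $F_p\times T_pB$. The map $i_{p*}$ is the Thom isomorphism $H_T(F_p)\cong H_T(M,M\setminus F_p)$ followed by the map to $H_T(M)$. It is $R$-linear and raises degree by $\dim B$.

The same definition applies to a subtorus, and push-forward commutes with restriction to the subtorus. It is natural under equivariant diffeomorphisms of pairs that preserve the normal orientation. Finally,
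$$i_p^*i_{p*}a=\varepsilon_p a,\qquad i_q^*i_{p*}a=0\quad(q\ne p),\qquad i_{p*}i_p^*u=u\cdot\pi^*\tau_p, \tag{3}$$
where $\tau_p\in H_T(B)$ is the push-forward of $1$ from $\{p\}$ to $B$.

**(C) Weights.** Up to sign, $\varepsilon_p$ is the product of the weights of $T_pB$. These are nonzero because $p$ is an isolated fixed point. Let $\alpha$ be one of them, and let $K$ be the subtorus with Lie algebra $\ker\alpha$. The component of $B^K$ through $p$ has tangent space $(T_pB)^K\neq0$, so it is an edge. In particular $(T_pB)^K$ is two-dimensional. Hence the weights at $p$ are pairwise non-proportional, and they are the $\alpha_e$ of the edges at $p$.

## 3. The proof

### Step 1. Slide a fiber along an edge

Let $e$ be an edge with endpoints $p,q$, and put $K=T_e$. Orient $TB|_e$, which is possible since $e$ is a sphere. Use this orientation at both $p$ and $q$.

Extend the velocity of the meridian $\gamma\colon[0,1]\to e$ to a vector field on $B$, and average it over $K$. Averaging does not change it along $\gamma$, since $K$ fixes $e$ pointwise. Let $\phi\colon M\to M$ be the time-one flow of its horizontal lift.

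Then $\phi$ is $K$-equivariant, restricts to $f_e$ on $F_p$, and carries the normal orientation of $F_p$ to that of $F_q$. So in $K$-equivariant cohomology we have $i_p^*\phi^*=f_e^*i_q^*$ and $i_{p*}f_e^*=\phi^*i_{q*}$. The flow is a $K$-equivariant homotopy from the identity to $\phi$, so $\phi^*$ is the identity on $H_K(M)$. Therefore
$$i_p^*=f_e^*i_q^*,\qquad i_{p*}f_e^*=i_{q*}.$$
The first identity gives $\operatorname{im}\rho\subset\mathcal C$. The second gives
$$(i_{p*}c_p)|_K=(i_{q*}c_q)|_K\qquad\text{for all }c\in\mathcal C. \tag{4}$$

### Step 2. The denominators cancel

Let $c\in\mathcal C$. In a basis of the free module $H_T(M)$, the element $\Phi(c)$ is a vector of rational functions whose denominators are products of weights. By unique factorization in $R$, it suffices to show, for each weight $\alpha$, that $\Phi(c)$ can be written with a denominator prime to $\alpha$.

Let $K$ be the subtorus with Lie algebra $\ker\alpha$. By (C), the points $p$ with $\alpha\mid\varepsilon_p$ are the endpoints of the edges in $B^K$. These edges are disjoint, being components of $B^K$. So the terms of (2) with $\alpha$ in the denominator come in pairs.

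Take one such edge $e$, with endpoints $p,q$, and orient both $e$ and $TB|_e$. Let $\nu_p,\nu_q\in R$ be the Euler classes of the normal spaces to $e$ at $p$ and $q$. They are prime to $\alpha$ by (C). Moreover $\nu_p|_K=\nu_q|_K$, since the normal spaces along a meridian form a continuous family of oriented representations of $K$.

A rotation of an oriented sphere has opposite weights at its two fixed points. Thus $\varepsilon_p=\alpha_e\nu_p$ and $\varepsilon_q=-\alpha_e\nu_q$, and the pair contributes
$$\frac{i_{p*}c_p}{\varepsilon_p}+\frac{i_{q*}c_q}{\varepsilon_q}
=\frac{\nu_q\,i_{p*}c_p-\nu_p\,i_{q*}c_q}{\alpha_e\,\nu_p\nu_q}.$$
By (4), the numerator vanishes in $H_K(M)$. By (A), it is divisible by $\alpha_e$ in $H_T(M)$. The remaining denominator $\nu_p\nu_q$ is prime to $\alpha$. This proves (a).

### Step 3. Compose with restriction

By (3), $i_p^*\Phi(c)=c_p$ in $Q\otimes_RH_T(F_p)$. So $d=c_p-i_p^*\Phi(c)$ is a torsion element. Then $i_{p*}d$ is a torsion element of a free module, hence zero. It follows that $\varepsilon_pd=i_p^*i_{p*}d=0$, which is (b).

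For (c), apply (a) to the identity bundle $B\to B$ and the constant tuple $1$. It shows that $\eta=\sum_p\tau_p/\varepsilon_p$ lies in $H_T(B)$. This class has degree zero, so it is a constant, and restricting to a fixed point gives $\eta=1$. By (3),
$$\Phi(\rho(u))=u\cdot\pi^*\eta=u.$$

(A fixed point exists, for the usual reason. Otherwise $B$ is covered by finitely many invariant tubular neighborhoods of non-fixed orbits. On each one, a nonzero linear form vanishing on the orbit's isotropy algebra is zero in equivariant cohomology. The product of these forms would then be zero in the free module $H_T(B)$.) ∎

### Proof of the corollary

*Part 1.* By (A), property $(\star)$ says that multiplication by $\alpha_e$ is injective on $H_T(F_p)$ for every $p$ and every edge $e$ at $p$. This certainly holds if the $H_T(F_p)$ are torsion-free. When it holds, multiplication by $\varepsilon_p=\pm\prod_{e\ni p}\alpha_e$ is injective too. Then (b) gives $\rho\Phi=\mathrm{id}$ on $\mathcal C$, and (c) gives $\Phi\rho=\mathrm{id}$.

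*Part 2.* By (a) and (c), $\mathcal C=\operatorname{im}\rho\oplus\ker(\Phi|_{\mathcal C})$. By (b), every element of this kernel is torsion. Conversely, $\Phi$ kills torsion because $H_T(M)$ is free. Finally, $\rho$ is an injective ring homomorphism and $\operatorname{Tors}\mathcal C$ is an ideal, which gives the ring isomorphism. ∎

## 4. The torsion summand can be nonzero

Let $T=(S^1)^2$, so $R=\mathbb R[x,y]$. For a weight $a$, write $t^a\in S^1\subset\mathbb H$ for the corresponding character. Given weights $a$ and $b$, let $T$ act on $S^7\subset\mathbb H^2$ and on $S^4\subset\mathbb H\oplus\mathbb R$ by
$$t\cdot(u,v)=(t^au\,t^{-a},\ t^bv\,t^{-a}),\qquad t\cdot(h,s)=(t^ah\,t^{-b},\ s).$$
The Hopf bundle
$$S^7\to S^4,\qquad (u,v)\mapsto\bigl(2u\bar v,\ |u|^2-|v|^2\bigr)$$
is equivariant. Up to sign, $T$ acts with weights $a+b$ and $a-b$ on each of the coordinates $h$ and $v$. The fiber over the south pole is the unit sphere in the coordinate $v$. The fiber over the north pole contains the fixed point $(1,0)$.

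Let
$$\pi\colon M=S^7\times S^7\longrightarrow B=S^4\times S^4$$
be the product of the two such bundles with $(a,b)=(x,y)$ and $(a,b)=(x+y,\,x-y)$.

**The stated hypotheses of [GSZ] hold.** The base is simply connected and the fiber $S^3\times S^3$ is connected. The base has no odd cohomology, so it is equivariantly formal. It has four fixed points, and its weights $x+y,\ x-y,\ 2x,\ 2y$ are pairwise non-proportional. The fixed set of a circle in $T$ therefore consists of four points or of two 2-spheres, so $B$ is GKM.

Each $S^7$ is the unit sphere of a representation with a trivial summand, hence with zero Euler class. By the Gysin sequence for sphere bundles, $H_T(M)$ is free on generators of degrees $0,7,7,14$. In particular, $H_T^4(M)$ consists of the quadratic forms in $x$ and $y$.

**The conclusion fails.** Let $p$ be the pair of south poles. The fiber $F_p$ is a product of the unit spheres of two representations with Euler classes $\pm(x^2-y^2)$ and $\pm4xy$. These are coprime, so two applications of the Gysin sequence give
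$$H_T(F_p)=\mathbb R[x,y]/(x^2-y^2,\ xy).$$
In this ring $x^2\neq0$, and $x^2$ is divisible by all four weights:
$$x^2=x\cdot x=y\cdot y=(x+y)\,x=(x-y)\,x .$$

Put $c_p=x^2$, and put $c_q=0$ at the other three fixed points. For every edge $e$, the entries of $c$ at both endpoints are zero modulo $\alpha_e$. So $c$ satisfies (1). It also satisfies the edge condition of [GSZ] however one compares the two quotient rings, since both images are zero.

Suppose $c=\rho(w)$. We may take $w\in H_T^4(M)$, so $w$ is a quadratic form. It restricts to zero on the fiber over the pair of north poles. That fiber contains a $T$-fixed point, so $w=0$. This contradicts $c_p\ne0$. Hence $c\in\mathcal C\setminus\operatorname{im}\rho$.

The argument in [GSZ] breaks down on this example in the proof of their Theorem 2.5. That proof divides by a product of weights in $\bigoplus_pH_T(F_p)$, which determines a class only up to torsion.

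## References

[AB] M. F. Atiyah and R. Bott, *The moment map and equivariant cohomology*, Topology 23 (1984), 1–28.

[AFP] C. Allday, M. Franz and V. Puppe, *Equivariant cohomology, syzygies and orbit structure*, Trans. Amer. Math. Soc. 366 (2014), 6567–6589.

[CS] T. Chang and T. Skjelbred, *The topological Schur lemma and related results*, Ann. of Math. 100 (1974), 307–321.

[F] M. Franz, *The Chang–Skjelbred lemma and generalizations*, arXiv:2306.05165.

[GKM] M. Goresky, R. Kottwitz and R. MacPherson, *Equivariant cohomology, Koszul duality, and the localization theorem*, Invent. Math. 131 (1998), 25–83.

[GKZ] O. Goertsches, P. Konstantis and L. Zoller, *On orientability, Poincaré duality, and connectivity of GKM graphs*, arXiv:2608.26999.

[GS] V. Guillemin and S. Sternberg, *Supersymmetry and Equivariant de Rham Theory*, Springer, 1999.

[GSZ] V. Guillemin, S. Sabatini and C. Zara, *Balanced fiber bundles and GKM theory*, arXiv:1110.4086. Statements and numbering cited here refer to the arXiv version.

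[GZ] V. Guillemin and C. Zara, *Equivariant de Rham theory and graphs*, arXiv:math/9808135.
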